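\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introMain}{Theorem~\ref{thm:main}}
\newtheorem*{introTop}{Theorem~\ref{thm:top}}
\newtheorem*{introDMon}{Theorem~\ref{thm:dmon}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\tH}{\tilde{\mathrm{H}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\ch}{\mathrm{ch}}
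\newcommand{\td}{\mathsf{td}}
\newcommand{\tdd}{\mathsf{td}^{1/2}}
\newcommand{\Kt}{K^0_{\mathrm{top}}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\DM}{\mathrm{DMon}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\tal}{\tilde{\alpha}}
\newcommand{\tde}{\tilde{\delta}}

\begin{document}

\title[Derived invariance of the $\Kn$ lattice]{Derived categories of hyper-K\"ahler manifolds: a short proof of the invariance of the $\Kn$ lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beckmann showed that derived equivalences between hyper-K\"ahler manifolds of $\Kn$-type preserve an explicit integral lattice in the extended Mukai lattice. We deduce this directly from the integrality of Euler characteristics, using four kinds of classes in topological $K$-theory whose Mukai vectors lie in the Verbitsky component. The proof needs no example of a derived equivalence, no McKay correspondence and no classification of invariant lattices. The lower bound for the derived monodromy group, on which the original proof rests, becomes a short consequence.
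\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: K3 surfaces}
A derived equivalence between projective K3 surfaces induces a Hodge isometry of their integral Mukai lattices \cite{Mukai}. Integrality has a simple explanation. The Mukai lattice is the image of topological $K$-theory under the Mukai vector $v=\ch(\_)\tdd$, and a Fourier--Mukai kernel acts on topological $K$-theory. In particular, one does not have to know any equivalence in order to prove the statement for all of them. Our purpose is to give an argument of the same nature in higher dimensions.

\subsection{Integral structure}
Let $X$ be a hyper-K\"ahler manifold of $\Kn$-type with $n\geq 2$. Its extended Mukai lattice is the rational quadratic space
\[
\tH(X,\BQ)=\BQ\alpha\oplus\h^2(X,\BQ)\oplus\BQ\beta .
\]
Taelman \cite{Taelman} attached to every equivalence $\Phi\colon\Db(X)\cong\Db(Y)$ a Hodge isometry $\Phi^{\tH}\colon\tH(X,\BQ)\cong\tH(Y,\BQ)$. The $\Kn$ lattice $\Lambda_X\subset\tH(X,\BQ)$ is a B-field twist of $\BZ\alpha\oplus\h^2(X,\BZ)\oplus\BZ\beta$, see Definition~\ref{defn:lattice}. We give a new proof of the main result of Beckmann's paper \cite[Thm.\ 9.2]{Beckmann}.

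\begin{introMain}
For every equivalence $\Phi\colon\Db(X)\cong\Db(Y)$ between projective hyper-K\"ahler manifolds of $\Kn$-type, the map $\Phi^{\tH}$ restricts to a Hodge isometry $\Lambda_X\cong\Lambda_Y$.
\end{introMain}

The difficulty is that Mukai vectors do not live in $\tH(X,\BQ)$. What is available is an embedding $\psi$ of the Verbitsky component $\SH(X,\BQ)\subset\h^\ast(X,\BQ)$ into $\Sym^n\tH(X,\BQ)$. Topological $K$-theory therefore provides a derived invariant
\[
I_X\coloneqq\psi\bigl(v(\Kt(X))\cap\SH(X,\BQ)\bigr)\subset\Sym^n\tH(X,\BQ),
\]
and one has to extract an $n$-th root. This is done by the following topological statement.

\begin{introTop}
An isometry of $\tH(X,\BQ)$ whose $n$-th symmetric power preserves $I_X$ preserves $\Lambda_X$.
\end{introTop}

Here is the idea. We regard the elements of $I_X$ as forms of degree $n$ on $\tH(X,\BQ)$. Up to sign, their values on extended Mukai vectors are Euler characteristics and hence integers. If $w^n\in I_X$, then the linear form $w$ takes integral values on these vectors as well, which forces $w\in\Lambda_X^\vee$. Now $\beta^n$ is the Mukai vector of a point. If $L$ is a topological line bundle with isotropic first Chern class $e$, then $e^n$ is the Mukai vector of $(L-1)^n$. This takes care of $23$ of the $25$ vectors in a basis of $\Lambda_X^\vee$. For the last two we use a curve and the class $(L-1)^{n-1}$. Their Mukai vectors have the shape $w^{n-1}x$, and an elementary divisibility argument allows us to cancel the factor $w^{n-1}$.

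\subsection{Derived monodromy}
Theorem~\ref{thm:top} applies equally to compositions of equivalences and parallel transport operators. It thus gives the upper bound in the next statement, which is \cite[Thm.\ 8.1]{Beckmann}.

\begin{introDMon}
The derived monodromy group of a hyper-K\"ahler manifold $X$ of $\Kn$-type satisfies $\hat{\RO}^+(\Lambda_X)\subset\DM(X)\subset\RO(\Lambda_X)$.
\end{introDMon}

The lower bound plays no part in our proof of Theorem~\ref{thm:main}. We derive it afterwards from the upper bound and the rank of a single Fourier--Mukai kernel.

\subsection{Related work}
The case $n=2$ is due to Taelman \cite[Thm.\ E]{Taelman}. The only complete proof for all $n$ that we know of is the one in \cite{Beckmann}. It starts by lifting a spherical twist to the Hilbert scheme through the McKay correspondence and computing its action on $\tH(X,\BQ)$, a computation also carried out by Markman \cite[Sec.\ 12]{Markman}. This produces a large arithmetic subgroup of $\DM(X)$. Next one shows that $\DM(X)$ preserves some lattice and classifies the lattices stable under the subgroup. A final argument removes an ambiguity which remains when $n-1$ is not square-free. Proposition~\ref{prop:classes} and Proposition~\ref{prop:cancel} replace all of these steps.

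Our proof shares two general inputs with the original one, namely Taelman's construction of the rational isometry $\Phi^{\tH}$ and Nieper-Wi{\ss}kirchen's formula for $\tdd$. It uses no result of \cite{Beckmann}, but it borrows several ideas. Topological $K$-theory is a source of integrality in both \cite{Taelman} and \cite{Beckmann}. The vectors in Lemma~\ref{lem:vectors} were found by Beckmann and by Markman. The last step of Beckmann's proof adjusts the square of a vector inside an auxiliary hyperbolic plane, as we do in Lemma~\ref{lem:linear}. That step also uses the integrality of first Chern classes, to which our curve class is dual. Lemma~\ref{lem:hodge} adapts Bogomolov's proof \cite{Bogomolov} of the relation $e^{n+1}=0$. See \cite{Voisin} for related vanishing results on products of isotropic classes and Chern classes.

\subsection{Structure of the paper}
Section~\ref{sec:recollections} states the results we rely on and introduces the lattices. Sections~\ref{sec:vectors} and~\ref{sec:classes} contain the geometry, and Section~\ref{sec:invariant} contains the arithmetic and the proof of the main theorem. Section~\ref{sec:dmon} treats the derived monodromy group.

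\subsection{Notation}
The ground field is $\BC$. We fix $n\geq2$ and put
\[
m\coloneqq n-1,\qquad r\coloneqq\frac{n+3}{4}.
\]
The hyperbolic plane is denoted by $U$, the dual of a lattice $M$ by $M^\vee$, and its group of isometries of real spinor norm one by $\RO^+(M)$. A \emph{root} is a lattice vector of square $-2$.

\section{Recollections}
\label{sec:recollections}

\subsection{Verbitsky component}
Let $X$ be of $\Kn$-type. We write $(\_,\_)$ for the Beauville--Bogomolov--Fujiki (BBF) form. It extends to $\tH(X,\BQ)$ by making $\alpha$ and $\beta$ isotropic and orthogonal to $\h^2(X,\BQ)$, with $(\alpha,\beta)=-1$. Both classes are given Hodge type $(1,1)$. For $\omega\in\h^2(X,\BQ)$ let $B_\omega$ be the isometry
\[
B_\omega(a\alpha+\mu+s\beta)=a\alpha+\mu+a\omega+\Bigl(s+(\omega,\mu)+a\frac{(\omega,\omega)}{2}\Bigr)\beta .
\]

The even cohomology of $X$ carries the Mukai pairing $\langle x,y\rangle=\int_Xx^\vee y$, where $(\_)^\vee$ acts on $\h^{2i}$ by $(-1)^i$. It is non-degenerate on the subalgebra $\SH(X,\BQ)$ generated by $\h^2(X,\BQ)$. On $\Sym^n\tH(X,\BQ)$ we have the pairing and the Laplacian
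\begin{align*}
\langle x_1\cdots x_n,y_1\cdots y_n\rangle&=(-1)^n\sum_{\tau\in\FS_n}\prod_i(x_i,y_{\tau(i)}),\\
\Delta(x_1\cdots x_n)&=\sum_{i<j}(x_i,x_j)\,x_1\cdots\hat{x}_i\cdots\hat{x}_j\cdots x_n .
\end{align*}
The classes $\exp(\omega)$ span $\SH(X,\BQ)$. By \cite{Verbitsky,LL}, in the form given in \cite[Sec.\ 3]{Taelman}, there is an isometry
\[
\psi\colon\SH(X,\BQ)\cong\Ker(\Delta)\subset\Sym^n\tH(X,\BQ),\qquad\psi(\exp(\omega))=\frac{B_\omega(\alpha)^n}{n!}.
\]
Let $T$ be the orthogonal projection of $\Sym^n\tH(X,\BQ)$ onto $\Ker(\Delta)$. We view an element $\xi\in\Sym^n\tH(X,\BQ)$ as a polynomial function on $\tH(X,\BQ)$ via $(x_1\cdots x_n)(u)=\prod_i(x_i,u)$. Then
\begin{equation}
\label{eq:evaluation}
\Bigl\langle\xi,\frac{u^n}{n!}\Bigr\rangle=(-1)^n\xi(u).
\end{equation}

\subsection{Topological $K$-theory and derived equivalences}
For $E,F\in\Kt(X)$ the Riemann--Roch theorem of Atiyah--Hirzebruch \cite{AH} gives
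\begin{equation}
\label{eq:euler}
\langle v(E),v(F)\rangle=\int_X\ch(E^\vee\otimes F)\,\td\in\BZ .
\end{equation}
We denote by $\bar v(E)\in\Ker(\Delta)$ the image under $\psi$ of the orthogonal projection of $v(E)$ to $\SH(X,\BQ)$. It can be recognised as follows.

\begin{lem}
\label{lem:criterion}
Let $E\in\Kt(X)$ and $\xi\in\Sym^n\tH(X,\BQ)$. Then $\bar v(E)=T(\xi)$ if and only if
\[
\int_Xv(E)\exp(-\omega)=(-1)^n\xi(B_\omega(\alpha))\quad\text{for all }\omega\in\h^2(X,\BQ).
\]
\end{lem}
\begin{proof}
By \eqref{eq:evaluation} the two sides are the pairings of $\bar v(E)$ and of $T(\xi)$ with $\psi(\exp(\omega))$. The latter elements span the non-degenerate space $\Ker(\Delta)$.
\end{proof}

We will use Nieper-Wi{\ss}kirchen's formula \cite[p.\ 738]{Nieper}, which for $\Kn$-type reads
\begin{equation}
\label{eq:nieper}
\int_X\tdd\exp(\omega)=\frac{1}{n!}\Bigl(r+\frac{(\omega,\omega)}{2}\Bigr)^n\quad\text{for all }\omega\in\h^2(X,\BQ).
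\end{equation}
The constant term $r^n/n!$ was computed by Sawon \cite[Prop.\ 19]{Sawon}. Our input on derived categories is \cite[Thm.\ B and Sec.\ 4]{Taelman}.

\begin{thm}[Taelman]
\label{thm:taelman}
Let $\Phi\colon\Db(X)\cong\Db(Y)$ be an equivalence between projective manifolds of $\Kn$-type. Its cohomological transform $\Phi^{\h}$ maps $\SH(X,\BQ)$ onto $\SH(Y,\BQ)$, and there is a Hodge isometry $\Phi^{\tH}\colon\tH(X,\BQ)\cong\tH(Y,\BQ)$ such that on $\SH(X,\BQ)$
\[
\psi\circ\Phi^{\h}=\pm\Sym^n(\Phi^{\tH})\circ\psi .
\]
\end{thm}

The kernels of $\Phi$ and $\Phi^{-1}$ act on topological $K$-theory compatibly with Mukai vectors, see \cite[Sec.\ 2]{AT}. Hence $\Phi^{\h}$ maps $v(\Kt(X))$ onto $v(\Kt(Y))$. For the groups $I_X=\psi(v(\Kt(X))\cap\SH(X,\BQ))$ this gives
\begin{equation}
\label{eq:Iinvariant}
\Sym^n(\Phi^{\tH})(I_X)=I_Y .
\end{equation}

\subsection{Lattices}
\label{subsec:lattices}
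The following is \cite[Def.\ 5.2]{Beckmann}.

\begin{defn}
\label{defn:lattice}
Choose $\delta\in\h^2(X,\BZ)$ of square $-2m$ and divisibility $2m$. The \emph{$\Kn$ lattice} is
\[
\Lambda_X\coloneqq B_{-\delta/2}\bigl(\BZ\alpha\oplus\h^2(X,\BZ)\oplus\BZ\beta\bigr),
\]
with the Hodge structure induced from $\tH(X,\BQ)$.
\end{defn}

The class $\delta/2$ represents the unique element of order two in the cyclic discriminant group of $\h^2(X,\BZ)$, so $\Lambda_X$ does not depend on $\delta$. A parallel transport operator is induced by a diffeomorphism which respects Chern classes and BBF forms. Extended to $\tH$ by fixing $\alpha$ and $\beta$, it therefore identifies both the lattices $\Lambda_X$ and the groups $I_X$.

We may thus compute on one model. \emph{Unless stated otherwise, from now on $X=S^{[n]}$ for a projective K3 surface $S$ containing a smooth rational curve $C$}, and we write $\Lambda=\Lambda_X$ and $I=I_X$. We have $\h^2(X,\BZ)=\h^2(S,\BZ)\oplus\BZ\delta$, where $2\delta$ is the class of the exceptional divisor. Put
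\[
\tal\coloneqq B_{-\delta/2}(\alpha)=\alpha-\frac{\delta}{2}-\frac{m}{4}\beta,\qquad
\tde\coloneqq B_{-\delta/2}(\delta)=\delta+m\beta,
\]
\[
\theta\coloneqq\frac{\tde}{2m},\qquad
v_0\coloneqq\alpha+r\beta=\tal+\beta+\frac{\tde}{2}.
\]
The lattice $\Lambda_S\coloneqq\BZ\tal\oplus\h^2(S,\BZ)\oplus\BZ\beta$ is even, unimodular and orthogonal to $\tde$, and $(\theta,\tde)=-1$. The lattice $\Lambda$, an auxiliary overlattice $\Lambda_g$, and their duals are
\[
\Lambda=\Lambda_S\oplus\BZ\tde,\quad
\Lambda^\vee=\Lambda_S\oplus\BZ\theta,\quad
\Lambda_g\coloneqq\Lambda_S\oplus\BZ\frac{\tde}{2},\quad
\Lambda_g^\vee=\Lambda_S\oplus2\BZ\theta .
\]
For $y\in\Lambda^\vee$ let $k(y)\in\BZ$ be the coefficient of $\theta$. For $y,z\in\Lambda^\vee$ we have
\begin{equation}
\label{eq:discriminant}
(y,z)\equiv-\frac{k(y)k(z)}{2m}\mod\BZ,\qquad(y,y)\equiv-\frac{k(y)^2}{2m}\mod2\BZ .
\end{equation}

Finally, recall Eichler's criterion \cite[Prop.\ 3.3(i)]{GHS}. If $M$ is an even unimodular lattice containing $U^2$, then $\RO^+(M)$ acts transitively on the primitive vectors of any given square. This applies to $\h^2(S,\BZ)\cong U^3\oplus E_8(-1)^2$. The monodromy group of $S$ is $\RO^+(\h^2(S,\BZ))$ by \cite[Ch.\ 7, Prop.\ 5.5]{Huybrechts}, so it acts transitively on the roots.

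\section{Extended Mukai vectors}
\label{sec:vectors}

We need the following topological variant of the notion introduced in \cite{Beckmann,Markman}.

\begin{defn}
An element $u\in\tH(X,\BQ)$ is an \emph{extended Mukai vector} if $T(u^n/n!)=\bar v(E)$ for some $E\in\Kt(X)$.
\end{defn}

If $\xi=\psi(v(F))$ lies in $I$, then $(-1)^n\xi(u)=\langle\xi,T(u^n/n!)\rangle=\langle v(F),v(E)\rangle$. So \eqref{eq:euler} shows that
\begin{equation}
\label{eq:integrality}
\xi(u)\in\BZ\quad\text{for all $\xi\in I$ and all extended Mukai vectors $u$.}
\end{equation}

\begin{lem}
\label{lem:vectors}
The following are extended Mukai vectors.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The vectors $v_0+\lambda+\frac{(\lambda,\lambda)}{2}\beta$ for $\lambda\in\h^2(X,\BZ)$. One can take for $E$ the topological line bundle with first Chern class $\lambda$.
\item The vectors $\rho-\frac{\tde}{2}+s\beta$ for a root $\rho\in\h^2(S,\BZ)$ and $s\in\BZ$.
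\end{enumerate}
\end{lem}
\begin{proof}
The vector $u$ in (i) satisfies $-(u,B_\omega(\alpha))=r+\frac12(\lambda-\omega,\lambda-\omega)$. So (i) follows from Lemma~\ref{lem:criterion} and \eqref{eq:nieper}.

For (ii) consider the Lagrangian submanifold $\iota\colon P=C^{[n]}\cong\BP^n\hookrightarrow X$ with hyperplane class $h$. Its normal bundle is $\Omega_P$, and $\td(T_P)/\td(\Omega_P)=\exp(\mathrm{c}_1(P))$. For $E=\iota_\ast\CO_P(s-n)$ Grothendieck--Riemann--Roch gives
\[
v(E)=\iota_\ast\bigl(\exp((s-n)h)\,\td(T_P)^{1/2}\,\td(\Omega_P)^{-1/2}\bigr)=\iota_\ast\exp\Bigl(\bigl(s-\tfrac{m}{2}\bigr)h\Bigr).
\]
A general line in $P$ parametrises the fibres of a map $f\colon C\to\BP^1$ of degree $n$. On this line a class $\lambda\in\h^2(S,\BZ)$ has degree $(\lambda,[C])$, and $\delta=-\mathrm{c}_1(\CO_S^{[n]})$ has degree $-\deg f_\ast\CO_C=m$. Hence $\iota^\ast\omega=([C]-\frac{\delta}{2},\omega)h$ for all $\omega\in\h^2(X,\BQ)$. With $u=[C]-\frac{\tde}{2}+s\beta$ we obtain
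\[
\int_Xv(E)\exp(-\omega)=\frac{1}{n!}\Bigl(s-\frac m2-\bigl([C]-\tfrac{\delta}{2},\omega\bigr)\Bigr)^n=\frac{(-1)^n}{n!}(u,B_\omega(\alpha))^n .
\]
By Lemma~\ref{lem:criterion} this settles the case $\rho=[C]$. Passing to relative Hilbert schemes, every monodromy operator of $S$ induces one of $X$ which fixes $\delta$. These operators preserve the set of extended Mukai vectors and move $[C]$ to any root.
\end{proof}

\section{Integral classes in the Verbitsky component}
\label{sec:classes}

We now exhibit elements of $I$. The class $\tdd$ need not lie in the Verbitsky component, but it does after multiplication by a suitable power of an isotropic class.

\begin{lem}
\label{lem:hodge}
If $e\in\h^2(X,\BQ)$ is isotropic, then $e^{n-1}\tdd\in\SH(X,\BQ)$.
\end{lem}
\begin{proof}
The even cohomology is the direct sum of $\SH$ and $\SH^\perp$. Both summands are graded sub-Hodge structures and are stable under multiplication by $\h^2$. Let $t$ be the component of $\tdd$ in $\SH^\perp$. We have to show that $e^{n-1}t=0$.

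As $\SH$ contains $\h^0$ and $\h^2$, the class $t$ is a sum of classes of type $(p,p)$ with $p\geq2$. For a symplectic form $\sigma$ we therefore have
\[
\sigma^{n-1}t\in\bigoplus_q\h^{2n,q}(X)=\bigoplus_{i=0}^n\BC\,\sigma^n\bar\sigma^i\subset\SH(X,\BC).
\]
This class also lies in $\SH(X,\BC)^\perp$, so it is zero. The argument applies to every small deformation of $X$, and $t$ is constant under deformation. By the local Torelli theorem \cite{Beauville}, the polynomial map $z\mapsto z^{n-1}t$ thus vanishes on a non-empty open subset of the irreducible quadric $\{(z,z)=0\}\subset\h^2(X,\BC)$. Hence it vanishes on the whole quadric.
\end{proof}

\begin{prop}
\label{prop:classes}
For every isotropic $e\in\h^2(X,\BZ)$ the group $I$ contains
\[
\beta^n,\qquad\beta^{n-1}\Bigl(\theta-\frac{\beta}{2}\Bigr),\qquad e^n,\qquad e^{n-1}\Bigl(v_0+\frac m2e\Bigr).
\]
\end{prop}
\begin{proof}
The four tensors are products of pairwise orthogonal vectors. They lie in $\Ker(\Delta)$ and so are fixed by $T$.

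Let $F\cong\BP^1$ be a general fibre of the Hilbert--Chow morphism restricted to the exceptional divisor. Classes in $\h^2(S,\BZ)$ have degree zero on $F$ and $\delta$ has degree $-1$, so $\int_F\omega=(\frac{\delta}{2m},\omega)$. The Mukai vectors of a skyscraper sheaf and of $\CO_F(-1)$ are the point class and $[F]$. Both lie in $\SH(X,\BQ)$ by Hard Lefschetz. By Lemma~\ref{lem:criterion} their images under $\psi$ are $\beta^n$ and $\beta^{n-1}\frac{\delta}{2m}=\beta^{n-1}(\theta-\frac\beta2)$.

Let $L$ be the topological line bundle with first Chern class $e$ and let $j\in\{n-1,n\}$. The class $v((L-1)^j)=(\exp(e)-1)^j\tdd$ is the product of $e^{n-1}\tdd$ with a polynomial in $e$, so it lies in $\SH(X,\BQ)$ by Lemma~\ref{lem:hodge}. By Lemma~\ref{lem:vectors}(i) its image under $\psi$ is
\[
T\Biggl(\sum_{i=0}^j(-1)^{j-i}\binom ji\frac{(v_0+ie)^n}{n!}\Biggr).
\]
The finite difference $\sum_i(-1)^{j-i}\binom jii^d$ equals $0$ for $d<j$, equals $j!$ for $d=j$, and equals $j!\binom{j+1}{2}$ for $d=j+1$. We obtain $e^n$ for $j=n$ and $e^{n-1}v_0+\frac m2e^n$ for $j=n-1$.
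\end{proof}

\section{Invariance of the lattice}
\label{sec:invariant}

\subsection{Cancelling a linear form}
The vectors in Lemma~\ref{lem:vectors} satisfy a quadratic equation. For forms of the shape $w^{n-1}x$ this constraint can be dropped. Set
\[
N\coloneqq\h^2(X,\BZ)\oplus\BZ\beta,\qquad N_S\coloneqq\h^2(S,\BZ)\oplus\BZ\beta,
\]
so that $N=N_S\oplus\BZ\tde$ and $\Lambda=\BZ\tal\oplus N$, and let
\[
A\coloneqq(v_0+N)\cup\Bigl(-\frac{\tde}{2}+N_S\Bigr).
\]
The set $A$ is contained in $\Lambda_g\setminus\Lambda$ and generates $\Lambda_g$.

\begin{lem}
\label{lem:linear}
Let $w,x\in\tH(X,\BQ)$ with $w^{n-1}x\in I$. Then $(w,u)^{n-1}(x,u)\in\BZ$ for all $u\in A$. In particular, $w^n\in I$ implies $w\in\Lambda^\vee$.
\end{lem}
\begin{proof}
There is a hyperbolic plane $U\subset\h^2(S,\BZ)$ orthogonal to $w$ and $x$. Indeed, consider the components of $w$ and $x$ in $\h^2(S,\BQ)$. Eichler's criterion moves the first into the rational span of the first summand of $U^3\oplus E_8(-1)^2$. Applied to the complement of that summand, it then moves the second into the rational span of the first two summands. The third summand is orthogonal to both.

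Write $u=v_0+\lambda+s\beta$ with $\lambda\in\h^2(X,\BZ)$, or $u=-\frac{\tde}{2}+\lambda+s\beta$ with $\lambda\in\h^2(S,\BZ)$. Changing the $U$-component of $\lambda$ affects neither $(w,u)$ nor $(x,u)$. Since $U$ represents every even integer, we may assume that $(\lambda,\lambda)=2s$ in the first case and $(\lambda,\lambda)=-2$ in the second. Then $u$ is an extended Mukai vector by Lemma~\ref{lem:vectors}, and \eqref{eq:integrality} applies.

For $x=w$ we find that the rational number $(w,u)$ has an integral $n$-th power, so it is an integer. Thus $w\in\Lambda_g^\vee\subset\Lambda^\vee$.
\end{proof}

\begin{prop}
\label{prop:cancel}
Let $w$ be a primitive isotropic element of $\Lambda^\vee$. If $x\in\tH(X,\BQ)$ is orthogonal to $w$ and $w^{n-1}x\in I$, then
\[
x+m\,(x,x)\,w\in\Lambda^\vee .
\]
\end{prop}
\begin{proof}
By \eqref{eq:discriminant} the integer $k(w)$ is even, so $w\in\Lambda_g^\vee$. Write $w=a\tal+\mu+s\beta+2j\theta$ with $a,s,j\in\BZ$ and $\mu\in\h^2(S,\BZ)$. That $w$ is isotropic means
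\begin{equation}
\label{eq:isotropic}
j^2=m\Bigl(\frac{(\mu,\mu)}{2}-as\Bigr).
\end{equation}
Consider the lattice
\[
\Gamma\coloneqq\Bigl\{u\in\Lambda_g\;\Big|\;\bigl(\theta+\tfrac w2,u\bigr)\in\BZ\Bigr\},\qquad\text{with dual}\quad\Gamma^\vee=\Lambda_g^\vee+\BZ\bigl(\theta+\tfrac w2\bigr).
\]
It consists of the $u\in\Lambda$ with $(w,u)$ even and the $u\in\Lambda_g\setminus\Lambda$ with $(w,u)$ odd.

We claim that $x\in\Gamma^\vee$. Fix a prime $p$ and call $u\in\Lambda_g$ \emph{good} if the denominator of $(x,u)$ is prime to $p$. The good vectors form a group, and we must show that it contains $\Gamma$. By Lemma~\ref{lem:linear} every $u\in A$ with $p\nmid(w,u)$ is good.

There is some $u_1\in v_0+N$ with $p\nmid(w,u_1)$. Otherwise $(w,N)\subset p\BZ$, so $p$ divides $a$ and $\mu$. It then divides $j$ by \eqref{eq:isotropic}, and it divides $s$ because $(w,v_0)=-a-s-j$. This contradicts the primitivity of $w$.

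The vector $u_1$ is good. If $\nu\in N$ and $(w,\nu)$ is even, then one of the two integers $(w,u_1\pm\nu)$ is prime to $p$, so $\nu$ is good as well. For odd $p$ this suffices, as $4\Lambda_g\subset\BZ u_1+2N$. Let $p=2$ and $u\in\Gamma$. Now $u_1$ and $\tde$ are good and lie in $\Gamma$, since $(w,u_1)$ is odd and $(w,\tde)=-2j$ is even. After subtracting multiples of them we may assume that $u\in N_S$ or $u\in-\frac{\tde}{2}+N_S$. In the first case $u\in N$ and $(w,u)$ is even. In the second case $u\in A$ and $(w,u)$ is odd. Either way $u$ is good, and the claim is proved.

The claim says that $x=y+\frac{\epsilon}{2}w$ with $y\in\Lambda^\vee$, $\epsilon\in\BZ$ and $k(y)\equiv\epsilon\bmod2$. As $w$ is isotropic and orthogonal to $x$, we have $(x,x)=(y,y)$. By \eqref{eq:discriminant} the number $2m(x,x)$ is therefore an integer with the same parity as $\epsilon$. Hence $x+m(x,x)w\in y+\BZ w\subset\Lambda^\vee$.
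\end{proof}

The primitivity assumption will be checked by means of the next observation.

\begin{lem}
\label{lem:primitive}
Let $w,z\in\Lambda^\vee$ with $(w,w)=0$, $(z,z)\in\frac12\BZ$ and $(w,z)=\pm1$. Then $w$ is primitive in $\Lambda^\vee$.
\end{lem}
\begin{proof}
Let $w=dw'$ with $d\in\BZ$ and $w'\in\Lambda^\vee$. By \eqref{eq:discriminant} we have $\frac{k(w')^2}{2m}\in2\BZ$ and $\frac{k(z)^2}{2m}\in\frac12\BZ$. So the rational number $\frac{k(w')k(z)}{2m}$ has an integral square and is an integer. Thus $(w',z)\in\BZ$ and $d=\pm1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}
\label{thm:top}
Let $X$ be any hyper-K\"ahler manifold of $\Kn$-type and $\varphi$ an isometry of $\tH(X,\BQ)$ with $\Sym^n(\varphi)(I_X)=I_X$. Then $\varphi(\Lambda_X)=\Lambda_X$.
\end{thm}
\begin{proof}
By parallel transport we may assume that $X=S^{[n]}$ as in Section~\ref{subsec:lattices}. Since $\varphi^{-1}$ satisfies the same hypothesis, it is enough to prove $\varphi(\Lambda^\vee)\subset\Lambda^\vee$. We have
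\[
\Lambda^\vee=N_S\oplus\BZ v_0\oplus\BZ\theta
\]
as a group and treat the three summands in turn. The images under $\Sym^n(\varphi)$ of the tensors in Proposition~\ref{prop:classes} lie in $I$. Fix isotropic classes $e,f\in\h^2(S,\BZ)$ with $(e,f)=1$.

First, by Lemma~\ref{lem:linear} the map $\varphi$ sends $\beta$ and all isotropic classes of $\h^2(S,\BZ)$ into $\Lambda^\vee$. These vectors generate $N_S$, because $\mu+e-\frac{(\mu,\mu)}{2}f$ is isotropic for every $\mu$ orthogonal to $e$ and $f$. Hence $\varphi(N_S)\subset\Lambda^\vee$.

Next take $w=\varphi(e)$ and $x=\varphi(v_0+\frac m2e)$. The vector $w$ is primitive in $\Lambda^\vee$ by Lemma~\ref{lem:primitive} with $z=\varphi(f)$. We have $(x,x)=(v_0,v_0)=-\frac{m+4}{2}$, so Proposition~\ref{prop:cancel} gives
\[
\varphi(v_0)-\frac{m(m+3)}{2}\,w\in\Lambda^\vee .
\]
As $m(m+3)$ is even, $\varphi(v_0)\in\Lambda^\vee$.

Finally take $w=\varphi(\beta)$ and $x=\varphi(\theta-\frac\beta2)$. The vector $w$ is primitive in $\Lambda^\vee$ by Lemma~\ref{lem:primitive} with $z=\varphi(v_0)$. We have $(x,x)=-\frac{1}{2m}$, so Proposition~\ref{prop:cancel} gives $\varphi(\theta)-w\in\Lambda^\vee$. Thus $\varphi(\theta)\in\Lambda^\vee$.
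\end{proof}

\begin{thm}
\label{thm:main}
For every equivalence $\Phi\colon\Db(X)\cong\Db(Y)$ between projective hyper-K\"ahler manifolds of $\Kn$-type, the map $\Phi^{\tH}$ restricts to a Hodge isometry $\Lambda_X\cong\Lambda_Y$.
\end{thm}
\begin{proof}
Choose a parallel transport operator $\gamma\colon\tH(Y,\BQ)\cong\tH(X,\BQ)$. It identifies $I_Y$ with $I_X$ and $\Lambda_Y$ with $\Lambda_X$. By \eqref{eq:Iinvariant} we can apply Theorem~\ref{thm:top} to $\gamma\circ\Phi^{\tH}$, and we get $\Phi^{\tH}(\Lambda_X)=\Lambda_Y$. Compatibility with the Hodge structures is part of Theorem~\ref{thm:taelman}.
\end{proof}

\section{Derived monodromy group}
\label{sec:dmon}

Following Taelman \cite{Taelman}, let $\DM(X)$ be the group of automorphisms of $\SH(X,\BQ)$ generated by the maps $\gamma_2^{-1}\circ\Phi^{\h}\circ\gamma_1$. Here $\gamma_i$ is a parallel transport operator from $X$ to a projective deformation $X_i$, and $\Phi\colon\Db(X_1)\cong\Db(X_2)$ is an equivalence. By Theorem~\ref{thm:taelman} it becomes a subgroup of $\RO(\tH(X,\BQ))$ via the faithful representation $\varphi\mapsto\det(\varphi)^{n+1}\Sym^n(\varphi)$. The shift functor corresponds to $-\id$, so signs may be ignored.

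Let $\hat{\RO}^+(\Lambda)\subset\RO^+(\Lambda)$ be the subgroup acting by $\pm\id$ on $\Lambda^\vee/\Lambda$. Let $\widetilde{\mathrm{SO}}{}^+(\Lambda)\subset\RO^+(\Lambda)$ be the subgroup of elements of determinant one acting trivially on $\Lambda^\vee/\Lambda$. For an isotropic vector $w$ and $a\in w^\perp$ there is the Eichler transvection
\[
t(w,a)\colon u\mapsto u-(a,u)w+(w,u)a-\tfrac12(a,a)(w,u)w .
\]
Since $\Lambda$ contains $U^4$, it follows from \cite[Prop.\ 3.4]{GHS} that $\widetilde{\mathrm{SO}}{}^+(\Lambda)$ is generated by the $t(w,a)$ with $w\in\{\tal,\beta\}$ and $a\in\Lambda\cap w^\perp$. As in \cite{Beckmann} we realise these generators in $\DM(X)$. Knowing the upper bound first saves us from computing the action of the equivalence involved.

\begin{thm}
\label{thm:dmon}
The derived monodromy group of a hyper-K\"ahler manifold $X$ of $\Kn$-type satisfies $\hat{\RO}^+(\Lambda_X)\subset\DM(X)\subset\RO(\Lambda_X)$.
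\end{thm}
\begin{proof}
The second inclusion follows from \eqref{eq:Iinvariant} and Theorem~\ref{thm:top}. For the first we may again take $X=S^{[n]}$.

Tensor products with line bundles show that $B_\delta$ and $B_{[C]}$ lie in $\DM(X)$. Conjugating by the monodromy of $S$ we obtain $B_\rho$ for all roots $\rho$ of $\h^2(S,\BZ)$, and the roots generate this lattice. Hence $\DM(X)$ contains $B_\lambda$ for all $\lambda\in\h^2(X,\BZ)$. These are exactly the transvections $t(\beta,a)$ with $a\in\Lambda\cap\beta^\perp=N$.

The equivalence $\Db(X)\cong\Db_{\FS_n}(S^n)$ of \cite{BKR,Haiman} sends the skyscraper sheaf $\CO_x$ of a general point to the structure sheaf $\CO_Z$ of a free orbit $Z\subset S^n$. The ideal sheaf $\CJ$ of the diagonal of $S$ is the kernel of an auto-equivalence, a shift of the spherical twist along $\CO_S$. By \cite{Ploog} the Fourier--Mukai functor with kernel $\CJ^{\boxtimes n}$ lifts to an auto-equivalence of $\Db_{\FS_n}(S^n)$. It sends $\CO_Z$ to an object of rank $n!$. As $\CO_Z$ is induced from the skyscraper sheaf of one point, the corresponding auto-equivalence $\Phi$ of $\Db(X)$ satisfies $\chi(\Phi(\CO_x),\CO_x)=n!$. For $w=\Phi^{\tH}(\beta)$ this reads
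\[
n!=\pm\langle w^n,\beta^n\rangle=\pm n!\,(w,\beta)^n .
\]
So the coefficient of $\alpha$ in $w$ is $\pm1$. Moreover $w$ is isotropic, and it lies in $\Lambda$ by the second inclusion. Hence $w=\pm B_\lambda(\tal)$ for some $\lambda\in\h^2(X,\BZ)$, and $g=\pm B_{-\lambda}\circ\Phi^{\tH}\in\DM(X)$ maps $\beta$ to $\tal$. Since $g(\Lambda)=\Lambda$, the conjugates $g\,t(\beta,a)\,g^{-1}=t(\tal,g(a))$ are all the remaining generators. Thus $\widetilde{\mathrm{SO}}{}^+(\Lambda)\subset\DM(X)$.

The group $\hat{\RO}^+(\Lambda)$ is generated by $\widetilde{\mathrm{SO}}{}^+(\Lambda)$, by $-\id$, and by the reflection in $[C]$. The last of these is a monodromy operator, which completes the proof.
\end{proof}

\end{document}
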